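\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\medskip\noindent{\bf Remark}\ }{\hfill$\diamondsuit$\medskip}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\mass{\mathfrak{m}}
\def\nn{\mathbf{n}}

\begin{document}

\title{Mass, K\"ahler Manifolds, and\\ Harmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hein and LeBrun proved that an asymptotically locally Euclidean K\"ahler manifold has one end, computed its mass, and deduced a Penrose-type inequality in the asymptotically Euclidean case. LeBrun later used symplectic topology and Seiberg--Witten theory to obtain these results in real dimension $4$ under Chru\'sciel's weak fall-off conditions. We give an elementary proof, under the same conditions, that works in all dimensions at once. The key point is that the harmonic coordinates of an asymptotically Euclidean K\"ahler manifold are automatically holomorphic. This also shows that such a manifold, if of complex dimension $2$, is an iterated blow-up of $\CC^2$.
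\end{abstract}

Let $(M,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $n\geq 3$. One calls it {\em asymptotically locally Euclidean} ({\em ALE}\,) if deleting a suitable compact set leaves finitely many {\em ends}, each identified with the exterior of a ball in $\RR^n$ modulo a finite group $\varGamma\subset\mathbf{O}(n)$ acting freely on the unit sphere, so that $g$ approaches the Euclidean metric $\delta$ at infinity. The group may depend on the end. When all these groups are trivial, $(M,g)$ is {\em asymptotically Euclidean} ({\em AE}\,). In this article, both terms are always understood in the weak sense of Chru\'sciel \cite{chrusciel}:
\begin{enumerate}[(i)]
\item\label{one} $g$ is $C^2$, and its scalar curvature $s$ is integrable; and
\item\label{two} there is an $\varepsilon>0$ such that, in the coordinates $x$ of each end,
$$g_{jk}=\delta_{jk}+O(|x|^{1-\frac n2-\varepsilon}),\qquad g_{jk,\ell}=O(|x|^{-\frac n2-\varepsilon}).$$
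\end{enumerate}
Our manifolds will be K\"ahler, of dimension $n=2m\geq 4$. The {\em mass} of an end is then
$$\mass(M,g)=\lim_{R\to\infty}\frac{(m-1)!}{4(2m-1)\pi^m}\int_{S_R/\varGamma}\left[g_{k\ell,k}-g_{kk,\ell}\right]\nn^\ell\,d\mathfrak a_E,$$
where $S_R$ is the sphere $|x|=R$, with Euclidean outward unit normal $\nn$ and Euclidean area element $d\mathfrak a_E$.

Hein and LeBrun \cite{heinleb} showed that an ALE K\"ahler manifold has just one end, and expressed its mass in terms of the total scalar curvature and a cohomological pairing. For AE manifolds with $s\geq0$, they went on to bound the mass from below by the volume of a canonical divisor. Their approach is to compactify the complex manifold and deform the divisor at infinity, and when $m=2$ it needs more fall-off than \eqref{two}. LeBrun \cite{lebrun} removed this extra hypothesis by compactifying symplectically instead. His proof uses McDuff's classification theorems to count the ends, Taubes' theorems to produce pseudo-holomorphic curves, and a calibration argument to show that these curves are holomorphic. Ghosh \cite{ghosh} has recently found a spin$^c$ proof of the mass formula that extends to almost-K\"ahler metrics, but he follows LeBrun's symplectic route to the Penrose inequality.

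Here we prove the one-end theorem, the mass formula, and the Penrose inequality from \eqref{one} and \eqref{two}, for every $m\geq2$, without compactifying $M$. Given a function that is nearly holomorphic at infinity, we add a decaying correction to make it harmonic. One integration by parts and one application of the maximum principle then show that the result is holomorphic. Starting from a function that is constant on each end, we learn that there is only one end. Starting from the complex coordinates of an AE end, we obtain a proper holomorphic map $M\to\CC^m$, whose Jacobian cuts out the required divisor. The only differential equation to be solved is the scalar Poisson equation, and no result of \cite{heinleb} or \cite{lebrun} is assumed. We will not, however, revisit the symplectic and topological descriptions of general ALE surfaces that are also found in \cite{lebrun}.

Several ingredients have a history. Harmonic coordinates at infinity are central to Bartnik's work on the mass \cite{bartnik}. Our integration by parts is a variant of the argument that harmonic functions of finite energy on a complete K\"ahler manifold are pluriharmonic, which is familiar from Gromov \cite{gromov}, Li \cite{li}, and Napier--Ramachandran \cite{napram}, and is a standard tool for studying ends. We apply it to $\bar\partial f$, which decays even when $df$ does not. That strict pseudoconvexity limits the number of ends goes back to Kohn and Rossi \cite{kohnrossi}. Harmonic functions of subquadratic growth were shown to be pluriharmonic, under hypotheses on the Ricci curvature, by Conlon--Hein \cite{conlonhein} and Chiu \cite{chiu}; Yao \cite{yao} proved a related $\partial\bar\partial$-lemma without such hypotheses, but assuming fall-off for many derivatives of the metric. Klemmensen \cite{klemmensen} has used holomorphic coordinates in place of harmonic ones to estimate the mass, relying on \cite{heinleb} for their existence. Finally, the boundary formula of Proposition \ref{flux}, and the idea of getting the divisor from a map to $\CC^m$, are due to Hein and LeBrun.

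\section{The Geometry of an End}

Throughout, $(M^{2m},g,J)$ is an ALE K\"ahler manifold with $m\geq2$, and for now it may have several ends. We write $\omega=g(J\cdot,\cdot)$ for the K\"ahler form and $\rho$ for the Ricci form, and set $\Delta=\operatorname{tr}_g\nabla^2$ and $d^c=i(\bar\partial-\partial)$. Recall that
\begin{equation}\label{trace}
\rho\wedge\omega^{m-1}=\tfrac12(m-1)!\,s\,d\mu .
\end{equation}
On each end we put $\varrho=|x|$. For large $R$, let $M_R$ be the compact domain obtained by deleting the region $\varrho>R$ from every end. We may assume that $\varepsilon<1$.

Integration along rays and great circles shows that, for a $C^1$ function $u$ on the exterior of a ball in $\RR^{2m}$ and any $\sigma>0$,
\begin{equation}\label{limit}
du=O(\varrho^{-1-\sigma})\quad\Longrightarrow\quad u=\text{constant}+O(\varrho^{-\sigma}).
\end{equation}
Now $J$ is bounded and parallel, and the Christoffel symbols are $O(\varrho^{-m-\varepsilon})$. Applying \eqref{limit} to the components of $J$ on the universal cover of an end therefore gives, as in \cite{heinleb},
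\begin{equation}\label{jay}
J=J_0+O(\varrho^{1-m-\varepsilon}),\qquad \partial_kJ=O(\varrho^{-m-\varepsilon})
\end{equation}
for a constant $\delta$-orthogonal complex structure $J_0$. After an orthogonal change of coordinates, which does not affect the mass integrals, the functions $z^j=x^{2j-1}+ix^{2j}$ are $J_0$-holomorphic.

We need two facts about an end. The first is a Liouville property.

\begin{lem}\label{liouville}
Let $u$ be a real pluriharmonic function, defined for large $\varrho$ on one end of $M$. If $u\to0$ as $\varrho\to\infty$, then $u\equiv0$ for large $\varrho$.
\end{lem}

\begin{proof}
By \eqref{two}, $\nabla^2(\varrho^2)=2\delta+o(1)$. We can therefore choose $a$ so that, for $\varrho\geq a$, the function $u$ is defined and $\nabla^2\varrho$ is positive definite on $\ker d\varrho$. Suppose that $u>0$ at some point with $\varrho>a$. For small $t>0$, the function
$$u_t=u-\frac{t}{\varrho-a}$$
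is positive at that point. Since $u_t\to-\infty$ as $\varrho\to a$, and $u_t\to0$ as $\varrho\to\infty$, it has an interior maximum. Because $m\geq2$, there is a vector $X\neq0$ at the maximum point with $d\varrho(X)=d\varrho(JX)=0$. But
$$\nabla^2u(X,X)+\nabla^2u(JX,JX)=dd^cu(X,JX)=0,$$
and so
$$0\geq\nabla^2u_t(X,X)+\nabla^2u_t(JX,JX)=t\,\frac{\nabla^2\varrho(X,X)+\nabla^2\varrho(JX,JX)}{(\varrho-a)^2}>0 .$$
This contradiction shows that $u\leq0$ for $\varrho>a$. The same applies to $-u$.
\end{proof}

The second fact is Hein and LeBrun's expression for the mass in terms of a primitive of the Ricci form. We include a short derivation.

\begin{prop}\label{flux}
The Ricci form is exact on each end. If $\theta$ is any continuous $1$-form, defined for large $\varrho$ on an end, such that $d\theta=\rho$ in the sense of distributions, then the mass of that end is
\begin{equation}\label{boundary}
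\mass(M,g)=\frac{1}{2(2m-1)\pi^m}\lim_{R\to\infty}\int_{S_R/\varGamma}\theta\wedge\omega^{m-1}.
\end{equation}
\end{prop}

\begin{proof}
The limit exists by Stokes' theorem, \eqref{trace}, and \eqref{one}. We work on the universal cover of the end. This multiplies both sides by $|\varGamma|$, and a primitive found there descends after averaging over $\varGamma$. Any two primitives differ by the differential of a $C^1$ function, and so give the same integral over $S_R$. It is therefore enough to exhibit one primitive for which \eqref{boundary} holds.

Let $\equiv$ denote equality modulo $O(\varrho^{1-2m-2\varepsilon})$; such errors contribute only $O(R^{-2\varepsilon})$ to an integral over $S_R$. For vector fields $X,Y,Z$ with constant coefficients, write $X'=J_0X$ and
$$C(X,Y,Z)=g(\nabla_XY,Z)=\tfrac12\left[\partial_Xg(Y,Z)+\partial_Yg(X,Z)-\partial_Zg(X,Y)\right].$$
This trilinear form is $O(\varrho^{-m-\varepsilon})$, and is symmetric in $X$ and $Y$.

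Applying the Hermitian Gram--Schmidt process to $\partial_1,\partial_3,\dots,\partial_{2m-1}$ for large $\varrho$ yields a $g$-orthonormal frame $e_k=\partial_k+E_k$ with $e_{2j}=Je_{2j-1}$. By \eqref{two} and \eqref{jay}, $E_k=O(\varrho^{1-m-\varepsilon})$ and $\partial_\ell E_k=O(\varrho^{-m-\varepsilon})$. In this frame the canonical bundle, whose curvature is $i\rho$, has connection form $i\theta_0$, where $\theta_0=-\frac12\sum_kg(\nabla e_k,Je_k)$. Thus $\theta=\theta_0+\frac12\,d\sum_k\delta(E_k,\partial_k')$ is a primitive of $\rho$, and
\begin{equation}\label{theta}
\theta(X)\equiv-\tfrac12\sum_kC(X,\partial_k,\partial_k').
\end{equation}

Next, $\nabla\omega=0$ gives $\partial_X\omega(Y,Z)\equiv C(X,Z,Y')-C(X,Y,Z')$. The $2$-form $\beta(Y,Z)=\omega(Y',Z)+\omega(Y,Z')$ therefore satisfies
$$\partial_X\beta(Y,Z)\equiv C(X,Y,Z)-C(X,Z,Y)+C(X,Z',Y')-C(X,Y',Z').$$
Set $X=Y=\partial_k$ and $Z=\partial_\ell$, and sum over $k$. The first two terms give $g_{k\ell,k}-g_{kk,\ell}$. The third gives $-2\theta(\partial_\ell')$, by \eqref{theta} and the symmetry of $C$. The fourth gives zero, by the same symmetry, since $J_0$ is skew. Hence
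$$\left[g_{k\ell,k}-g_{kk,\ell}\right]\nn^\ell\equiv2\theta(J_0\nn)+\beta_{k\ell,k}\nn^\ell .$$
On $S_R$, the form $\beta_{k\ell,k}\nn^\ell d\mathfrak a_E=\pm\,d\star_\delta\beta$ is exact, while
$$\theta\wedge\omega^{m-1}\equiv(m-1)!\,\theta(J_0\nn)\,d\mathfrak a_E.$$
Consequently
$$\int_{S_R}\left[g_{k\ell,k}-g_{kk,\ell}\right]\nn^\ell d\mathfrak a_E=\frac{2}{(m-1)!}\int_{S_R}\theta\wedge\omega^{m-1}+O(R^{-2\varepsilon}),$$
and \eqref{boundary} follows.
\end{proof}

\section{Some Useful Holomorphic Functions}

We begin by solving the Poisson equation. The result is standard (cf.\ \cite{bartnik}), but we give the barrier argument to confirm that \eqref{two} suffices, however many ends there are.

\begin{lem}\label{poisson}
Let $0<\tau<2m-2$, and let $h$ be a $C^1$ function on $M$ with $h=O(\varrho^{-\tau-2})$. Then there is a $C^2$ function $v$ on $M$ with
$$\Delta v=h,\qquad v=O(\varrho^{-\tau}),\qquad dv=O(\varrho^{-\tau-1}).$$
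\end{lem}

\begin{proof}
We may assume that $h$ is real. By \eqref{two},
$$\Delta\varrho^{-\tau}=-\left[\tau(2m-2-\tau)+o(1)\right]\varrho^{-\tau-2},$$
which is negative outside some $M_a$. Choose a smooth, concave, non-decreasing function $\Phi$ on $[0,\infty)$ that is the identity near $0$ and is constant on $[(2a)^{-\tau},\infty)$. Then $b_0=\Phi(\varrho^{-\tau})$, extended as a constant over $M_a$, is positive and satisfies $\Delta b_0\leq0$, with strict inequality outside a compact set $K$. By solving a Dirichlet problem on a larger domain and cutting off, choose a compactly supported $C^2$ function $\psi$ with $\Delta\psi=-1$ near $K$. For small $t>0$, the function $b=b_0+t\psi$ then has $b>0$ and $\Delta b<0$ everywhere, and equals $\varrho^{-\tau}$ near infinity. In particular, $|h|\leq-A\,\Delta b$ for some constant $A>0$.

Now solve $\Delta v_R=h$ on $M_R$ with zero boundary values. The maximum principle gives $|v_R|\leq Ab$. By the interior Schauder estimates \cite[Chapter 6]{gt}, a subsequence converges in $C^2_{\rm loc}$ as $R\to\infty$ to a solution $v$ with $|v|\leq Ab$. Finally, let $B$ be the coordinate ball of radius $|x|/2$ about a distant point $x$. When $B$ is rescaled to unit size, $\Delta$ becomes a uniformly elliptic operator with uniformly bounded coefficients and uniformly Lipschitz leading coefficients. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{gt} with $p>2m$, together with Sobolev embedding, thus gives
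$$|x|\,|dv(x)|\leq \text{const}\cdot\Big(\sup_B|v|+|x|^2\sup_B|h|\Big)=O(|x|^{-\tau}).\qedhere$$
\end{proof}

The next result is the heart of the paper. It involves no hypothesis on the curvature.

\begin{prop}\label{holo}
Let $f_0:M\to\CC$ be a smooth function such that, on every end,
$$\bar\partial f_0=O(\varrho^{1-m-\varepsilon}),\qquad\Delta f_0=O(\varrho^{-m-\varepsilon}).$$
Then there is a holomorphic function $f$ on $(M,J)$ with
$$f-f_0=O(\varrho^{2-m-\varepsilon}),\qquad d(f-f_0)=O(\varrho^{1-m-\varepsilon}).$$
\end{prop}

\begin{proof}
Apply Lemma \ref{poisson} with $\tau=m-2+\varepsilon$ and $h=-\Delta f_0$. Then $f=f_0+v$ is harmonic, and has the stated asymptotics. We must show that the $C^1$ form
$$\alpha=\bar\partial f=O(\varrho^{1-m-\varepsilon})$$
vanishes.

We first show that $\alpha$ is closed. Since $\Delta f=0$, the $(1,1)$-form $d\alpha=\partial\bar\partial f$ is primitive. Any primitive $(1,1)$-form $\gamma$ satisfies the pointwise identity $\star\gamma=-\gamma\wedge\omega^{m-2}/(m-2)!$; see \cite[Proposition 1.2.31]{huybrechts}. For every compactly supported $1$-form $\eta$ of class $C^1$, we therefore have
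$$\int_M\langle d\eta,d\alpha\rangle\,d\mu=-\frac1{(m-2)!}\int_Md\eta\wedge d\bar\alpha\wedge\omega^{m-2}=0 .$$
Here the last equality is Stokes' theorem, applied to smooth forms approximating $\bar\alpha$ in $C^1_{\rm loc}$. Take $\eta=\chi^2\alpha$, where the cut-off function $\chi$ equals $1$ on $M_R$, is supported in $M_{2R}$, and has $|d\chi|=O(R^{-1})$. The Cauchy--Schwarz inequality then gives
$$\int_M\chi^2|d\alpha|^2d\mu\leq4\int_M|d\chi\wedge\alpha|^2d\mu=O\big(R^{-2}\cdot R^{2-2m-2\varepsilon}\cdot R^{2m}\big)=O(R^{-2\varepsilon}).$$
Letting $R\to\infty$, we conclude that $d\alpha=0$.

Now choose an end. Its fundamental group is finite, so $\alpha=du$ there for some function $u$. Since $m-2+\varepsilon>0$, \eqref{limit} allows us to arrange that $u\to0$ at infinity. As $du$ has type $(0,1)$, the function $\bar u$ is holomorphic, and its real and imaginary parts are pluriharmonic. By Lemma \ref{liouville}, $u$ vanishes for large $\varrho$, and hence so does $\alpha$. But $\bar\alpha$ is a closed $(1,0)$-form, and so is a holomorphic $1$-form on the connected manifold $M$. Since it vanishes on an open set, it vanishes identically.
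\end{proof}

\section{Counting and Weighing the Ends}

The main results now follow by making suitable choices of $f_0$.

\begin{thm}\label{oneend}
An ALE K\"ahler manifold $(M^{2m},g,J)$, $m\geq2$, satisfying \eqref{one}--\eqref{two} for some $\varepsilon>0$ has exactly one end.
\end{thm}

\begin{proof}
There is at least one end, since $M$ is non-compact. If there were more, we could choose a smooth $f_0$ that, for large $\varrho$, equals $0$ on the first end and $1$ on all the others. Proposition \ref{holo} would then give a holomorphic function $f$ with $f-f_0\to0$ at infinity. By Lemma \ref{liouville}, $f$ vanishes on an open subset of the first end, and hence on all of $M$. This is absurd, because $f\to1$ on the other ends.
\end{proof}

The link $S^{2m-1}/\varGamma$ has no real cohomology in degrees $1$ and $2$, so the natural map $H^2_c(M)\to H^2(M)$ is an isomorphism. Following \cite{heinleb}, we denote its inverse by $\clubsuit$.

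\begin{cor}[Mass Formula]
Under the same hypotheses,
$$\mass(M,g)=-\frac{\langle\clubsuit(c_1),[\omega]^{m-1}\rangle}{(2m-1)\pi^{m-1}}+\frac{(m-1)!}{4(2m-1)\pi^m}\int_Ms\,d\mu .$$
\end{cor}

\begin{proof}
Cut off a primitive of $\rho$ on the unique end to obtain a $1$-form $\theta$ on $M$ with $d\theta=\rho$ near infinity. Then $\rho-d\theta$ has compact support and represents $2\pi\clubsuit(c_1)$. For large $R$, Stokes' theorem and \eqref{trace} give
$$2\pi\langle\clubsuit(c_1),[\omega]^{m-1}\rangle=\frac{(m-1)!}{2}\int_{M_R}s\,d\mu-\int_{S_R/\varGamma}\theta\wedge\omega^{m-1}.$$
Now let $R\to\infty$ and use Proposition \ref{flux}.
\end{proof}

In the AE case, we can also apply Proposition \ref{holo} to the coordinates themselves.

\begin{prop}\label{blowdown}
Let $(M^{2m},g,J)$, $m\geq2$, be an AE K\"ahler manifold. Then there is a proper holomorphic map $F=(w^1,\dots,w^m):M\to\CC^m$ such that
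\begin{equation}\label{volume}
\Omega:=dw^1\wedge\dots\wedge dw^m=dz^1\wedge\dots\wedge dz^m+O(\varrho^{1-m-\varepsilon}).
\end{equation}
The zero set $Z$ of $\Omega$ is compact, its image $P=F(Z)$ is finite, and $F$ maps $M-F^{-1}(P)$ biholomorphically onto $\CC^m-P$.
\end{prop}

\begin{proof}
By Theorem \ref{oneend}, there is only one end. Use a cut-off function to extend its coordinates $z^j$ smoothly to $M$, leaving them unchanged for large $\varrho$. By \eqref{jay} and the fall-off of the Christoffel symbols $\mathbf\Gamma^p_{k\ell}$, we have
$$\bar\partial z^j=\tfrac i2\,dz^j\circ(J-J_0)=O(\varrho^{1-m-\varepsilon}),\qquad\Delta z^j=-g^{k\ell}\mathbf\Gamma^p_{k\ell}\,\partial_pz^j=O(\varrho^{-m-\varepsilon})$$
near infinity. Proposition \ref{holo} thus supplies holomorphic functions $w^j=z^j+o(1)$ with $dw^j=dz^j+O(\varrho^{1-m-\varepsilon})$. It follows that $F$ is proper, that \eqref{volume} holds, and that $Z$ is compact.

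The compact analytic set $Z$ has finitely many connected components, and each $w^j$ is constant on each of them by the maximum principle. Hence $P$ is finite. The map $M-F^{-1}(P)\to\CC^m-P$ is a proper local biholomorphism, and so is a covering map. Its domain is connected, being the complement of a proper analytic subset of $M$, and its target is simply connected. It is therefore a biholomorphism.
\end{proof}

When $m=2$, a proper bimeromorphic holomorphic map between smooth surfaces factors, locally finitely, into blow-ups of points \cite[\S III.4]{bpv}. Thus $(M^4,J)$ is an iterated blow-up of $\CC^2$. This was proved in \cite{heinleb} under stronger fall-off, and LeBrun \cite{lebrun} points out that his symplectic argument stops short of it. Accordingly, the word ``biholomorphic'' in the next theorem replaces the ``diffeomorphic'' of \cite{lebrun}.

\begin{thm}[Penrose Inequality for K\"ahler Manifolds]\label{penrose}
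Let $(M^{2m},g,J)$, $m\geq2$, be an AE K\"ahler manifold satisfying \eqref{one}--\eqref{two} for some $\varepsilon>0$. Then $(M,J)$ has a canonical divisor $D=\sum n_jD_j$, where the sum is finite, the $D_j$ are compact complex hypersurfaces, and the $n_j$ are positive integers. The sum is non-empty unless $(M,J)$ is biholomorphic to $\CC^m$. If $s\geq0$, then
$$\mass(M,g)\geq\frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_jn_j\Vol(D_j),$$
with equality precisely when $g$ is scalar-flat.
\end{thm}

\begin{proof}
Let $D$ be the zero divisor of the holomorphic $m$-form $\Omega$ of Proposition \ref{blowdown}. It is canonical and effective, and its support $Z$ is compact. If $Z$ is empty, then so is $P$, and $F:M\to\CC^m$ is a biholomorphism.

In local holomorphic coordinates $\zeta$, write $\Omega=h\,d\zeta^1\wedge\dots\wedge d\zeta^m$, so that
$$\log|\Omega|_g=\log|h|-\tfrac12\log\det(g_{j\bar k})+\text{constant}.$$
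The Poincar\'e--Lelong formula \cite[Chapter 3, \S2]{gh} says that $dd^c\log|h|$ is $2\pi$ times the current of integration over the zero divisor of $h$. Since $\rho=-\frac12dd^c\log\det(g_{j\bar k})$, the $1$-form $\theta=d^c\log|\Omega|_g$ therefore satisfies
\begin{equation}\label{lelong}
d\theta=2\pi[D]+\rho
\end{equation}
as a current on $M$. Now $\omega^{m-1}/(m-1)!$ restricts to the volume form on the smooth part of each $D_j$. For large $R$, Stokes' theorem and \eqref{trace} thus give
$$\int_{S_R}\theta\wedge\omega^{m-1}=2\pi(m-1)!\sum_jn_j\Vol(D_j)+\frac{(m-1)!}{2}\int_{M_R}s\,d\mu .$$
Outside the compact set $Z$, the form $\theta$ is a continuous primitive of $\rho$. Proposition \ref{flux} therefore yields
$$\mass(M,g)=\frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_jn_j\Vol(D_j)+\frac{(m-1)!}{4(2m-1)\pi^m}\int_Ms\,d\mu .$$
If the continuous function $s$ is non-negative, the last term is non-negative, and it vanishes exactly when $s\equiv0$.
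\end{proof}

\begin{rmk}
We have not assumed that the smooth atlas in which $g$ is $C^2$ contains the holomorphic charts. The parallel tensor $J$ is automatically $C^2$, so holomorphic charts are at least $C^2$-compatible with the given ones \cite{nijwoolf}, and $g$ is at least $C^1$ in them. The formula $\rho=-\frac12dd^c\log\det(g_{j\bar k})$, which computes the curvature of the canonical bundle in a $C^1$ frame, then holds in the sense of distributions. This is why Proposition \ref{flux} was stated for primitives that are only continuous.
\end{rmk}

\begin{cor}[Positive Mass Theorem for K\"ahler Manifolds]
An AE K\"ahler manifold satisfying \eqref{one}--\eqref{two} and $s\geq0$ has $\mass(M,g)\geq0$. The mass is zero if and only if $(M,g)$ is Euclidean space.
\end{cor}

\begin{proof}
The inequality is immediate from Theorem \ref{penrose}, and the mass formula shows that Euclidean space has mass zero. Conversely, if the mass vanishes, then $D=0$ and $s\equiv0$. Taking the trace of \eqref{lelong}, we see that $\log|\Omega|_g$ is harmonic. It has a limit at infinity by \eqref{volume}, and so is constant. Hence $\rho=0$. Since volumes of large balls in an AE manifold are asymptotic to their Euclidean values, the equality case of the Bishop--Gromov theorem now shows that $(M,g)$ is Euclidean.
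\end{proof}

\end{document}
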